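\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\tR{\mathcal{R}}
\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\Vol{\mathrm{Vol}}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\a{\alpha}
\def\k{\kappa}
\def\e{\varepsilon}
\def\p{\partial}
\def\wt{\widetilde}

\begin{document}

\title[Local maximum principles]{Local maximum principles along Ricci flow under scalar curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local maximum principle along the Ricci flow in which curvature enters only through the scalar curvature at the centre of the ball. It gives Gaussian decay with the sharp constant, under a sharp integrability condition on the potential. Earlier results of Lee--Tam and Flower need an upper bound on the Ricci curvature. We also show that a complete Ricci flow with scalar curvature at most $\a t^{-\theta}$, $\theta<2$, preserves nonnegativity of the curvature operator and several other conditions. For $\theta=1$, negative lower bounds persist locally as well, without the assumptions on the curvature tensor and the injectivity radius made by Bamler--Cabezas-Rivas--Wilking, Hochard and Lee--Tam.
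\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$, $n\ge2$, be a connected manifold without boundary, and let $g(t)$ be a smooth, possibly incomplete, solution of
\begin{equation}\label{e-RF}
\p_tg=-2\Ric\qquad\text{on }M\times[0,T].
\end{equation}
We write $\Box=\p_t-\Delta_{g(t)}$. The scalar curvature is $\tR$, and $d_t$, $B_t(x,r)$, $V_t(x,r)$ denote distance, balls and their volumes for $g(t)$. Put
$$D(p,r)=\{(x,t)\in M\times[0,T]:\ d_t(p,x)<r\}.$$
The notation $D(p,r)\Subset M$ means that $B_t(p,r)\Subset M$ for every $t\in[0,T]$. This always holds for complete flows.

Many geometric quantities along the flow satisfy an inequality
\begin{equation}\label{e-lin}
\Box\varphi\le L\varphi ,
\end{equation}
and one wants to bound them using only local information. Lee and Tam \cite[Theorem 1.1]{LT} proved that if $\Ric$, $L$ and $\varphi$ are all at most $\a t^{-1}$, and $\varphi(\cdot,0)\le0$ on $B_0(p,2)\Subset M$, then $\varphi(p,t)\le t^l$ for $l>\a+1$ and $t\le\widehat T(n,\a,l)$. Flower \cite{Fl} recently improved the decay to $\exp(-cr^2/t)$ on a ball of radius $r$, with a small constant $c>0$. She also allowed $\Ric\le f(t)^2$ with $f$ integrable, and $L\le\a t^{-\theta}$ with $\theta<2$ (for $\theta=2$ see Remark \ref{r-end}). Both proofs use Perelman's cutoff function \cite[Lemma 8.3]{Pe}, which requires an upper bound on the Ricci curvature. Our first result requires none.

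\begin{thm}\label{t-1}
There is $C=C(n)$ with the following property. Let $(M^n,g(t))$, $t\in[0,T]$, be a Ricci flow with $D(p,r)\Subset M$. Let $K>0$ be a $C^1$ function on $(0,T]$, and let $\k\ge0$ be nonincreasing and integrable on $(0,T]$. Let $\varphi$ and $L$ be continuous on $D(p,r)$. Suppose that $\varphi(\cdot,0)\le0$, that \eqref{e-lin} holds in the barrier or viscosity sense wherever $\varphi>0$, and that
$$\varphi\le K(t),\qquad L-\frac{K'(t)}{K(t)}\le\k(t)^2\qquad\text{for }t>0.$$
Then for all $t\in(0,T]$,
$$\varphi(p,t)\le K(t)\exp\left(-\frac{(r-r_0(t))_+^2}{4t}\right),$$
where
$$r_0(t)=2\int_0^t\k(s)\,ds+C\left(\sqrt t+\int_0^t\sqrt{\tR_+(p,s)}\,ds\right).$$
\end{thm}

For instance, if $\varphi,L\le\a t^{-1}$, and $\tR(p,t)\le\a t^{-1}$ at the single point $p$, then
$$\varphi(p,t)\le\frac\a t\exp\left(-\frac{\big(r-C\sqrt{(1+\a)t}\big)_+^2}{4t}\right).$$
By Lemma \ref{l-balls} below, this contains the theorem of Lee and Tam. The examples in Section \ref{s-3} show that the constants $4$ and $2$ in Theorem \ref{t-1} are sharp, that integrability of $\k$ is necessary, and that the scalar curvature term cannot be removed. We do not determine the best $C$.

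The main use of such estimates is to control curvature from below. Let $\mathcal C$ be one of the following conditions:
\begin{enumerate}
\item nonnegative curvature operator;
\item 2-nonnegative curvature operator ($n\ge3$);
\item weakly $\mathrm{PIC}_2$;
\item weakly $\mathrm{PIC}_1$ ($n\ge3$);
\item nonnegative bisectional curvature, when the flow is K\"ahler.
\end{enumerate}
Let $\mathrm I$ be the curvature tensor of the unit sphere, or of the Fubini--Study metric in case (5), and set
$$\ell(x,t)=\inf\{\e\ge0:\ \Rm(x,t)+\e\mathrm I\in\mathcal C\}.$$
Bamler, Cabezas-Rivas and Wilking \cite[Section 2]{BCRW} proved that, in the barrier sense,
\begin{equation}\label{e-ell}
\Box\ell\le\tR\ell+c_n\ell^2 .
\end{equation}
Lee and Tam \cite[Theorem 3.1]{LT} deduced that a complete flow preserves $\mathcal C$ if both $\tR$ and $\ell$ are at most $\a t^{-1}$. For these cones, that amounts to a bound on $|\Rm|$. In Theorem \ref{t-pres} we show that \emph{a complete flow preserves $\mathcal C$ as soon as $\tR\le\k(t)^2$ for some nonincreasing integrable $\k$}. Nothing is assumed about $\ell$ at positive times.

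Our second main result treats negative lower bounds.

\begin{thm}\label{t-2}
Given $n$ and $\a>0$, there are $C,\widehat T>0$ with the following property. Let $(M^n,g(t))$, $t\in[0,T]$, be a Ricci flow with $D(p,r)\Subset M$. Suppose that, for some $\delta\ge0$,
$$\tR\le\a t^{-1}\ \text{ on }D(p,r)\cap\{t>0\},\qquad \ell(\cdot,0)\le\delta\ \text{ on }B_0(p,r).$$
Then
$$\ell(p,t)\le C(\delta+r^{-2})\qquad\text{for }0\le t\le\min\{T,\ \widehat T(\delta+r^{-2})^{-1}\}.$$
\end{thm}

\begin{rem}
Suppose instead that $B_0(p,r)\Subset M$, that $\ell(\cdot,0)\le\delta$ there, and that $|\Rm|\le\a t^{-1}$ on $B_0(p,r)\times(0,T]$. Then $\ell(p,t)\le C(\delta+r^{-2})$ for all $t\le T$. For small times this follows from Theorem \ref{t-2} and Lemma \ref{l-balls}, and for the remaining times from $\ell\le Ct^{-1}$.
\end{rem}

An estimate of this type was proved in \cite{BCRW} for complete flows of bounded curvature. It was localized by Hochard \cite{Ho} and by Lee and Tam \cite[Theorem 1.2, Corollary 4.1]{LT}. These results assume $|\Rm|\le\a t^{-1}$ together with noncollapsing at scale $\sqrt t$, which is used to estimate a heat kernel. In dimension three, Simon and Topping \cite{ST} obtained local lower bounds from $|\Rm|\le\a t^{-1}$ alone. Theorem \ref{t-2} removes noncollapsing in every dimension and needs only the scalar curvature bound. Unlike \cite{LT}, it does not cover orthogonal bisectional curvature, since we use that $\ell$ controls $\Ric$ from below.

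In dimension three, Chen \cite{Ch} showed that every complete flow preserves nonnegative sectional curvature. In all dimensions, Huang and Peng \cite{HP} have proved pseudolocality for arbitrary complete flows whose initial Ricci curvature and injectivity radius are bounded below. We do not know whether the scalar curvature assumption in Theorem \ref{t-pres} can be dropped in general.

In Section \ref{s-2} we construct a replacement for Perelman's cutoff function. Section \ref{s-3} contains the proof of Theorem \ref{t-1}, the examples, and the preservation theorem. In Section \ref{s-4} we prove a volume estimate for collapsed flows and use it to obtain Theorem \ref{t-2}.

\section{Shrinking balls and a distance-like function}\label{s-2}

For continuous $u$ and $h$, an inequality $\Box u\ge h$ is understood in the viscosity sense. This is implied by the barrier sense and is equivalent to the sense of distributions \cite{Is}. Such inequalities can therefore be added and integrated, and the weak maximum principle applies. We write $|\nabla u|\le b$ if each $u(\cdot,t)$ is $b$-Lipschitz for $g(t)$.

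If $D(p,r)\Subset M$ and $r'<r$, then $\{d_t(p,x)\le r'\}$ is compact in $M\times[0,T]$. Choose a smooth relatively compact domain containing its projection to $M$, double the domain, and extend the metrics smoothly. Then $D(p,r')$ lies in a closed manifold carrying a smooth family of metrics which solves \eqref{e-RF} on $D(p,r')$. We call this \emph{closing up} $D(p,r')$.

We use two known facts. The first is \cite[Corollary 3.3]{ST}.

\begin{lma}\label{l-balls}
There is $\beta=\beta(n)$ such that, if $B_0(x,r)\Subset M$ and $\Ric\le\a t^{-1}$ on $B_0(x,r)\times(0,T]$, then $B_t(x,r-\beta\sqrt{\a t})\subset B_0(x,r)$ for $t\le T$.
\end{lma}

The second follows from Shi's estimates \cite{Sh}; see \cite{Ha}. Suppose that $B_1(y,1)\Subset M$ and $|\Rm|\le\a t^{-1}$ on $B_1(y,1)\times(0,1]$. Let $\B(a)\subset T_yM$ be the $g(1)$-ball of radius $a$ about $0$. There is $\iota=\iota(n,\a)\in(0,\frac1{40})$ such that the exponential map of $g(1)$ is a local diffeomorphism on $\B(20\iota)$. For each $\tau>0$, the pulled back metrics $\wt g(t)$, $\tau\le t\le1$, are uniformly equivalent to the Euclidean metric and have all derivatives bounded, in terms of $n,\a,\tau$. We call $\wt g(t)$ the \emph{lifted flow} at $y$.

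The next lemma is a local estimate in the spirit of Bamler and Zhang \cite{BZ1}. The localization follows Chen \cite{Ch}, and a version of \eqref{e-Q} for vector fields is used in \cite{HP}.

\begin{lma}\label{l-heat}
Let $g(t)$, $t\in[s,T]$, be a smooth family of metrics on a closed manifold $M^n$, and let $a\ge\sqrt{T-s}$. Let $\eta:M\times[s,T]\to[0,1]$ be continuous with $|\nabla\eta|\le3/a$. Suppose that \eqref{e-RF} and $\Box\eta\le0$ hold on $\{\eta>0\}$. Let $w$ solve $\Box w=0$ with $1$-Lipschitz initial data and $0\le w\le a$. Then on $\{\eta\ge\frac34,\ t>s\}$, with $C=C(n)$,
$$|\nabla w|\le C,\qquad\tR\ge-\frac C{t-s},\qquad|\p_tw|\le C\Big(\tR_++\frac1{t-s}\Big)^{1/2}.$$
\end{lma}

\begin{proof}
By approximation we may assume that the initial data are smooth. At each maximum point considered below, $\eta$ is touched from above by a smooth function, so we may compute as if $\eta$ were smooth. On $\{\eta>0\}$,
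$$\Box|\nabla w|^2=-2|\nabla^2w|^2,\qquad\Box\Delta w=2\langle\Ric,\nabla^2w\rangle,\qquad\Box\tR=2|\Ric|^2.$$

Let $G=\eta^2|\nabla w|^2+27a^{-2}w^2$. Then $G\le28$ at $t=s$ and wherever $\eta|\nabla w|=0$. Elsewhere
\begin{align*}
\Box G&\le-2\eta^2|\nabla^2w|^2+8\eta|\nabla\eta||\nabla w||\nabla^2w|-(2|\nabla\eta|^2+54a^{-2})|\nabla w|^2\\
&\le(6|\nabla\eta|^2-54a^{-2})|\nabla w|^2\le0 .
\end{align*}
Hence $G\le28$, and $|\nabla w|^2\le112$ on $\{\eta\ge\frac12\}$.

For $\lambda\in\R$, let $Q=2\lambda\Delta w-\tR+2\lambda^2(|\nabla w|^2-112)$. Then
\begin{equation}\label{e-Q}
\Box Q=-2|\Ric-\lambda\nabla^2w|^2-2\lambda^2|\nabla^2w|^2\le-\tfrac1n(2\lambda\Delta w-\tR)^2 .
\end{equation}
So $\Box Q\le-Q^2/n$ on $\{\eta\ge\frac12,\ Q>0\}$. Put $\zeta=(2\eta-1)_+$. At a positive maximum of $(t-s)\zeta^2Q$ we have $\nabla Q=-2Q\nabla\zeta/\zeta$, and therefore
$$0\le\zeta^2Q+(t-s)\big(-\tfrac1n\zeta^2Q^2+6Q|\nabla\zeta|^2\big).$$
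Thus $(t-s)\zeta^2Q\le217n$ everywhere. On $\{\eta\ge\frac34\}$ this gives
$$2\lambda\Delta w\le\tR+224\lambda^2+\frac{868n}{t-s}\qquad\text{for all }\lambda\in\R.$$
Taking $\lambda=0$ bounds $\tR$ from below. Optimizing in $\lambda$ bounds $\p_tw=\Delta w$.
\end{proof}

Lemma \ref{l-heat} needs a cutoff function. We now construct one, using the lemma itself in a continuity argument. Heat flows of distance functions were used to control distances in \cite[Lemma 4.1]{BZ2}, under an entropy bound and a global scalar curvature bound.

\begin{prop}\label{p-rho}
Let $g(t)$, $t\in[0,T]$, be a smooth family of metrics on a closed manifold $M^n$ which solves \eqref{e-RF} on $D(p,r)$. Put
$$E=\sqrt T+\int_0^T\sqrt{\tR_+(p,t)}\,dt.$$
Then there is a continuous function $\rho$ on $M\times[0,T]$ such that
$$d_t(p,\cdot)\le\rho\le d_t(p,\cdot)+C(n)E,\qquad|\nabla\rho|\le1,\qquad\Box\rho\ge0\ \text{ on }\{\rho<r\}.$$
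\end{prop}

\begin{proof}
Let $a=NE$, where $N=N(n)$ is large. If $2a>r$, take $\rho=d_t(p,\cdot)+2a$. So assume $2a\le r$.

\smallskip
\textsc{Step 1: a two-point function.} Let $\bar d_t=\min\{d_t,a\}$, which is again a metric, and put
$$F(x,y,t)=\big(\bar d_t(x,y)^2+T\big)^{1/2},\qquad\Box_2=\p_t-\Delta_x-\Delta_y.$$
We claim that
\begin{equation}\label{e-F1}
\Box_2F\ge-3n/\sqrt T\qquad\text{if }x,y\in B_t(p,a).
\end{equation}
This is Bamler's computation \cite[Section 3]{Ba}. If $d=d_t(x,y)\ge a$, a constant is an upper barrier. If $d=0$, then $F$ is smooth and $\Box_2F=-2n/\sqrt T$. Otherwise, let $\gamma:[0,d]\to M$ be a minimizing geodesic from $x$ to $y$. It lies in $B_t(p,2a)$. For parallel fields $v,v'$ along $\gamma$, consider the curve
$$u\mapsto\exp_{\gamma(u)}\big(\cos(\tfrac{\pi u}{2d})v+\sin(\tfrac{\pi u}{2d})v'\big).$$
Its length $h$, as a function of its endpoints and of time, is an upper barrier for the distance. The variation formulas give
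$$\p_th=-\int\Ric(\gamma',\gamma'),\qquad(\Delta_x+\Delta_y)h=\frac{(n-1)\pi^2}{4d}-\int\Ric(\gamma',\gamma').$$
Hence $\Box_2(h^2+T)^{1/2}\ge-\big(\frac{(n-1)\pi^2}4+2\big)/\sqrt T$, which proves \eqref{e-F1}.

The same computation gives $\Box_2F\ge-C_0$ everywhere, where $C_0>0$ depends on the whole family of metrics. Choose a smooth $q\ge0$ on $M\times[0,T]$ with $q=0$ on $D(p,a/2)$ and $q\ge2C_0/\sqrt T$ outside $D(p,a)$. Since $F\ge\sqrt T$, we have everywhere
\begin{equation}\label{e-F2}
\Box_2F\ge-3n/\sqrt T-\tfrac12\big(q(x,t)+q(y,t)\big)F .
\end{equation}

\textsc{Step 2: averaging.} Let $\mu_t$ be the kernel of $\Box+q$ based at $(p,T)$. That is, $\int v\,d\mu_t=v(p,T)$ whenever $(\Box+q)v=0$ on $M\times[t,T]$. The measure $\mu_t$ has a smooth density for $t<T$, tends to $\delta_p$ as $t\to T$, and is dominated by the kernel of $\Box$. For smooth $v$,
$$\frac d{dt}\int v\,d\mu_t=\int(\Box v+qv)\,d\mu_t .$$
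Define the continuous functions
$$m_0(t)=\mu_t(M),\quad m_1(t)=\int\bar d_t(p,y)\,d\mu_t(y),\quad\sigma(x,t)=\int F(x,y,t)\,d\mu_t(y).$$
Then $m_0\le1$, $m_0'=\int q\,d\mu_t$, $|\nabla\sigma|\le1$, and
\begin{equation}\label{e-sig}
\sigma(x,t)\ge m_0\,\bar d_t(p,x)-m_1,\qquad\sigma(p,t)\le m_1+\sqrt T .
\end{equation}
Integrating \eqref{e-F2} in $y$ shows that $\hat\sigma=\sigma+3nt/\sqrt T$ satisfies $\Box\hat\sigma\ge0$ on $D(p,a/2)$. Integrating it in both variables gives
$$\frac d{dt}\int\sigma\,d\mu_t\ge-\frac{3n}{\sqrt T}+\int q\sigma\,d\mu_t.$$
Since $\int\sigma\,d\mu_t$ is nonnegative and tends to $\sqrt T$ as $t\to T$,
\begin{equation}\label{e-loss}
\int_0^T\!\!\int q\sigma\,d\mu_t\,dt\le(3n+1)\sqrt T .
\end{equation}

\textsc{Step 3: the continuity argument.} We claim that on $[0,T]$,
\begin{equation}\label{e-boot}
m_0\ge\tfrac34,\qquad m_1\le\tfrac a{100}.
\end{equation}
We have $m_0(T)=1$ and $m_1(T)=0$. Suppose that \eqref{e-boot} holds on $[s,T]$. It suffices to show that both inequalities are strict at $s$.

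On $[s,T]$, \eqref{e-sig} gives $\sigma\ge a/3$ outside $D(p,a/2)$, and in particular wherever $q>0$. By \eqref{e-loss},
$$1-m_0(s)\le3(3n+1)/N\le\tfrac18.$$
Also $\hat\sigma(p,t)\le a/50$ for large $N$. So $\eta=(1-3\hat\sigma/a)_+$ satisfies the assumptions of Lemma \ref{l-heat} on $[s,T]$, and $\eta(p,t)\ge\frac34$. Let $w$ solve $\Box w=0$ with $w(\cdot,s)=\bar d_s(p,\cdot)$. Then
$$m_1(s)\le w(p,T)=\int_s^T\p_tw(p,t)\,dt\le C(n)E\le\frac a{200}$$
for large $N$. This proves \eqref{e-boot}.

\smallskip
\textsc{Step 4: definition of $\rho$.} Put $f=2\hat\sigma+a/50$. Then $f\ge\frac32\bar d_t(p,\cdot)$, $f(p,t)\le3a/50$, and $\Box f\ge0$ on $D(p,a/2)$. Define
$$\rho(x,t)=\min\{f(y,t)+d_t(x,y):\ d_t(p,y)\le a/2\}.$$
Clearly $|\nabla\rho|\le1$ and $d_t(p,\cdot)\le\rho\le d_t(p,\cdot)+3a/50$. Any minimizer satisfies $\frac12d_t(p,y)\le3a/50$. So minimizers stay away from the constraint, and $\rho$ is continuous.

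Let a smooth function $\chi$ touch $\rho$ from below at $(x_0,t_0)$, where $\rho(x_0,t_0)<r$, and let $y_0$ be a minimizer. If $y_0=x_0$, then $\chi$ touches $f$ from below, so $\Box\chi\ge0$. Otherwise we use parallel variations, as in \cite{MT}. A minimizing geodesic $\gamma:[0,d]\to M$ from $y_0$ to $x_0$ lies in $B_{t_0}(p,r)$, because $d_{t_0}(p,y_0)+d\le\rho(x_0,t_0)$. For a small parallel field $v$ along $\gamma$, put $y=\exp_{y_0}v(0)$ and $\Psi(y)=\exp_{x_0}v(d)$. Let $h(y,t)$ be the $g(t)$-length of $u\mapsto\exp_{\gamma(u)}v(u)$. At $(y_0,t_0)$,
$$\Delta h=-\int\Ric(\gamma',\gamma')=\p_th.$$
The function $\chi(\Psi(y),t)-h(y,t)$ touches $f$ from below at $(y_0,t_0)$, and $\Psi$ is a linear isometry in normal coordinates. Hence $\Box\chi(x_0,t_0)\ge0$.
\end{proof}

\section{The first maximum principle: Theorem \ref{t-1}}\label{s-3}

\begin{proof}[Proof of Theorem \ref{t-1}]
It suffices to treat $t=T$. Averaging $\k(ut)$ over $u$ slightly less than $1$ gives smooth nonincreasing majorants of $\k$ with nearly the same integral. So we may assume that $\k$ is smooth. By decreasing $r$ slightly and closing up, we may also assume that $M$ is closed and that $\varphi,L$ are continuous on the closure of $D(p,r)$. In particular $L\le L_0$ for some constant $L_0$.

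Let $\rho$ be given by Proposition \ref{p-rho}, and put
$$z=\Big(r-\rho-2\int_0^t\k\Big)_+,\qquad\psi=K(t)\exp\Big(-\frac{z^2}{4t}-\k(t)z\Big).$$
Where $z>0$, the function $\psi$ is increasing in $\rho$, and we have $\Box\rho\ge0$ and $|\nabla\rho|\le1$. Therefore
\begin{align*}
\frac{\Box\psi}\psi&\ge\frac{K'}K+\frac{z^2}{4t^2}-\k'z+2\k\Big(\frac z{2t}+\k\Big)-\Big(\frac z{2t}+\k\Big)^2\\
&=\frac{K'}K+\k^2-\k'z\ \ge\ L .
\end{align*}
Wherever $\varphi>\psi$ we have $\varphi>0$, and also $z>0$ because $\varphi\le K$. So there
$$\Box(\varphi-\psi)\le L_0(\varphi-\psi).$$
The function $(\varphi-\psi)_+$ vanishes where $d_t(p,\cdot)=r$. It tends to zero uniformly as $t\to0$, since it is at most $\varphi_+$. The maximum principle gives $\varphi\le\psi$. Finally, $\rho(p,T)\le C(n)E$.
\end{proof}

The following examples, all with $K=1$, show that the theorem is sharp.

\smallskip
(i) \emph{The constant $4$.} On static $\R^n$, let $\varphi$ solve the heat equation with continuous initial data in $[0,1]$ which vanish exactly on $\overline{B(p,r)}$. Then $4t\log\varphi(p,t)\to-r^2$ as $t\to0$.

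\smallskip
(ii) \emph{The curvature term.} Take the cigar $g(t)=|dx|^2/(e^{4t}+|x|^2)$ on $\R^2$, or its product with $\R^{n-2}$, and let $p=0$. Then $\tR(p,t)=4$. The function $h=\frac12\log(e^{4t}+|x|^2)$ satisfies $\Box h=0$, $|\nabla h|\le1$ and $h(p,t)=2t$. Hence
$$\varphi=1-\exp\big(\tfrac12(r-h)+\tfrac t4\big)$$
satisfies $\Box\varphi\le0$, $\varphi\le1$, and $\varphi(\cdot,0)\le0$ on $B_0(p,r)$. At time $t=r$ we have $\varphi(p,t)=1-e^{-r/4}$. This tends to $1$ as $r\to\infty$, although $r^2/t\to\infty$. Here $\int_0^t\sqrt{\tR(p,s)}\,ds=2r$, so the curvature term in $r_0$ has the correct order.

\smallskip
(iii) \emph{The potential.} We use a travelling front of Fisher--KPP type on static $\R^n$. Fix $0<c<2$. Let $\Phi(\xi)=0$ for $\xi\le0$. Let $\Phi$ be a multiple of $e^{c\xi/2}\sin(\xi\sqrt{1-c^2/4})$ up to the first maximum $\xi_*$, normalized by $\Phi(\xi_*)=1$, and let $\Phi=1$ afterwards. Then $\Phi'\ge0$ and $c\Phi'-\Phi''\le\Phi$ for $\xi>0$. Given a smooth nonincreasing $\k>0$, put
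$$\varphi(x,t)=\Phi\big(\k(t)(x_1-X(t))\big),\qquad X'=-c\k .$$
Since $\k'\le0$, we have $\Box\varphi\le\k^2\varphi$ in the barrier sense wherever $\varphi>0$.

If $\k$ is constant and $X(0)=r$, then $\varphi(0,t)=1$ as soon as $c\k t\ge r+\xi_*/\k$. Letting $\k\to\infty$ shows that the factor $2$ in $r_0$ cannot be lowered.

If $\int_0^T\k=\infty$, take $X(t)=c\int_t^T\k$, which tends to $\infty$ as $t\to0$. Let $L=\k^2\chi(x_1-X(t))$, where $0\le\chi\le1$ is continuous, $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. Both $\varphi$ and $L$ extend continuously by zero to $t=0$. Yet for every $t>0$ there are points with $\varphi(p,t)=1$. So no estimate holds without integrability of $\k$.

\begin{rem}\label{r-end}
The statement of \cite[Theorem 1.3]{Fl} includes potentials $L\le\e r^2t^{-2}$ with $\e$ small, on a time interval independent of $\varphi$ and $L$. Example (iii) with $\k=\sqrt\e\,r/t$ shows that this endpoint has to be excluded. A related example for the heat equation is given in \cite{CK}.
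\end{rem}

We turn to the preservation of $\mathcal C$. Each of the five cones is closed and convex, has $\mathrm I$ in its interior, implies $\Ric\ge0$, and contains no nonzero tensor with $\tR=0$. In cases (1)--(4), the last two facts follow from the inequality $\sec(e_1,e_3)+\sec(e_2,e_3)\ge0$ for orthonormal triples. Consequently, $\ell$ is a Lipschitz function of the components of $\Rm$ in an orthonormal (or unitary) frame, and
\begin{equation}\label{e-alg}
\Ric\ge-C(n)\ell,\qquad|\Rm|\le C(n)(\tR_++\ell).
\end{equation}

To avoid assuming a bound on $\ell$, we use the fact that curvature changes slowly where it is much larger than the scalar curvature. This goes back to Wang \cite{Wa}; see also \cite{BZ1}. Write
$$\p_t^-\ell(x,t_0)=\limsup_{t\uparrow t_0}\frac{\ell(x,t_0)-\ell(x,t)}{t_0-t}.$$

\begin{lma}\label{l-slow}
Suppose that for $t\in[t_0-\varrho^2,t_0]$ we have $B_t(x,\varrho)\Subset M$, and that $|\Rm|\le A\varrho^{-2}$ and $|\tR|\le b^2$ on these balls. Then $\p_t^-\ell(x,t_0)\le C(n,A)\,b\varrho^{-3}$.
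\end{lma}

\begin{proof}
The metrics are uniformly equivalent on these balls. After decreasing $\varrho$ by a controlled factor and rescaling, we may assume that $\varrho=t_0=1$ and that the bounds hold on $B_1(x,1)\times[0,1]$. Pass to the lifted flow at $x$. Multiplying $2|\Ric|^2=\Box\tR$ by a cutoff function and integrating by parts gives
$$\int_{1/2}^1\int_{\B(\iota)}|\Ric|^2\le Cb^2.$$
The Ricci tensor solves the Lichnerowicz heat equation, a linear parabolic system whose coefficients have bounded derivatives. Hence $|\Ric|+|\nabla^2\Ric|\le Cb$ at $(x,1)$. In a frame evolving by Uhlenbeck's equation, $\p_t\Rm$ is a sum of terms $\nabla^2\Ric$ and $\Rm*\Ric$. The lemma follows.
\end{proof}

\begin{thm}\label{t-pres}
Let $(M^n,g(t))$, $t\in[0,T]$, be a complete Ricci flow with $\tR\le\k(t)^2$ for $t>0$, where $\k\ge0$ is nonincreasing and integrable. If $\Rm(g(0))\in\mathcal C$, then $\Rm(g(t))\in\mathcal C$ for all $t\in[0,T]$.
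\end{thm}

\begin{proof}
Constants $C,c$ depend only on $n$. Smooth $\k$ as before, and then replace it by $t^{-1/2}+2\int_0^1u\k(ut)\,du$. This is a larger nonincreasing integrable function, and now
$$\k^2\ge t^{-1},\qquad\k(t/2)\le4\k(t).$$

Fix $p$ and $r$. For large $a$, close up $D(p,a)$ and let $\rho$ be given by Proposition \ref{p-rho}. Apply Lemma \ref{l-heat} with $\eta=(1-\rho/a)_+$ and initial data $\min\{d_0(p,\cdot),r\}$. Letting $a\to\infty$ along a subsequence, we obtain a solution of $\Box w=0$ on $M\times[0,T]$ with these initial data, and
$$|\nabla w|\le C,\qquad|\p_tw|\le C\k,\qquad|\tR|\le C\k^2 .$$
For a large $S=S(n)$, put $z=r-w-S\int_0^t\k$. Then
$$\Box z=-S\k,\qquad\p_tz\le-\tfrac12S\k,\qquad|\nabla z|\le C .$$
The set $U=\{z>0\}$ is therefore contained in $B_0(p,r)\times[0,T]$, and $z\le r$.

Choose $L_0>0$ with $L_0>\sup_U(\tR+c_n\ell)$, and $\e>0$ with $\e e^{L_0T}\le r^{-2}$. We claim that on $U\cap\{0<t<T\}$,
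$$\ell<H:=h+\e e^{L_0t},\qquad\text{where }h=z^{-2}e^{-\k z}.$$
This holds for small $t$, and $H\to\infty$ as $z\to0$ at positive times. If the claim fails, there is a first point $(x_0,t_0)$ with $\ell=H$. Up to time $t_0$ we have $\ell\le2z^{-2}$ on $U$. Write $z_0=z(x_0,t_0)$ and $\k_0=\k(t_0)$.

Suppose first that $\k_0z_0\ge1$. At $(x_0,t_0)$ we then have $\tR+c_n\ell\le C\k_0^2$. Since $\k'\le0$,
$$\frac{\Box h}h\ge\Big(\frac2{z_0}+\k_0\Big)S\k_0-C\Big(\frac2{z_0}+\k_0\Big)^2\ge(S-C)\k_0^2 .$$
For large $S$ this gives $\Box H>(\tR+c_n\ell)H$, contradicting \eqref{e-ell}.

Suppose instead that $\k_0z_0<1$, so that $z_0^2<t_0$. Let $\varrho=cz_0$ with $c$ small. For $t\in[t_0-\varrho^2,t_0]$, on $B_t(x_0,\varrho)$ we have $z\ge z_0/2$ and $|\tR|\le C\k_0^2$. By \eqref{e-alg}, also $|\Rm|\le Cz_0^{-2}$ there. Lemma \ref{l-slow} gives $\p_t^-\ell(x_0,t_0)\le C\k_0z_0^{-3}$. On the other hand,
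$$\p_t^-\ell(x_0,t_0)\ge\p_tH(x_0,t_0)\ge e^{-1}S\k_0z_0^{-3}.$$
This is again a contradiction for large $S$, and the claim is proved.

Thus $\ell(p,t)\le2\big(r-(C+S)\int_0^T\k\big)^{-2}$ for all large $r$. Let $r\to\infty$.
\end{proof}

\section{The second maximum principle: Theorem \ref{t-2}}\label{s-4}

In this section, constants depend only on $n$ and $\a$ unless otherwise stated.

\subsection{Upper estimates for the linearized equation}
As observed in \cite{BCRW}, the equation $\Box u=\tR u$ conserves $\int u\,d\Vol_t$. To turn this into a pointwise bound, we must compare the volumes of balls at different times. We do this by lifting to a tangent space. Lifting is a familiar way to handle collapsed flows; see \cite{DLSST} for a recent use. The following elementary lemma transfers estimates back to $M$.

\begin{lma}\label{l-lift}
Suppose that $B(y,3\iota)\Subset M$ and that $\exp_y$ is a local diffeomorphism on $\B(3\iota)$. Let $\mu,\mu'$ be measures on $M$ with continuous densities, and let $\wt\mu,\wt\mu'$ be their pullbacks. Then, with $W=B(y,\iota)$,
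$$\mu(W)\,\wt\mu'(\B(\iota))\le\wt\mu(\B(3\iota))\,\mu'(W).$$
\end{lma}

\begin{proof}
Let $N_a(x)$ be the number of preimages of $x$ in $\B(a)$. Join $x',x\in W$ by a path of length less than $2\iota$. By the Gauss lemma, its lifts starting in $\B(\iota)$ stay in $\B(3\iota)$. Distinct lifts have distinct endpoints, so $N_\iota(x')\le N_{3\iota}(x)$. Integrate this inequality against $d\mu(x)\,d\mu'(x')$ over $W\times W$.
\end{proof}

Consider the following hypothesis on a Ricci flow defined for $t\in[0,1]$:
\begin{equation}\label{e-hyp}
B_0(x,A)\Subset M,\qquad|\Rm|\le\a t^{-1},\quad\Ric\ge-\a\quad\text{on }B_0(x,A)\times(0,1].
\end{equation}

\begin{prop}\label{p-vol}
There are $A_0$ and $C$ such that \eqref{e-hyp} with $A\ge A_0$ implies $V_0(x,1)\le CV_1(x,1)$.
\end{prop}

\begin{proof}
We take $A_0$ large enough that, by Lemma \ref{l-balls}, all balls used below lie in $B_0(x,A_0)$.

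\smallskip
\textsc{Step 1.} We show that for each $s\in(0,1)$ there is a point $y$ with
$$d_s(x,y)\le C_1,\qquad\tR(y,s)\le C_1^2.$$
Close up a large $D(x,r)$ and take $\rho$ from Proposition \ref{p-rho}. On $\{\rho<r\}$, the function $Z=\tR+n\a+\rho^2+2t$ satisfies $\Box Z\ge0$ and $Z\ge\rho^2$. Moreover $Z(x,1)\le C_1^2$, with $C_1$ independent of $r$. The minimum of $Z$ on $\{\rho\le2C_1,\ s\le t\le1\}$ cannot be attained where $\rho=2C_1$. So it is attained at some point $(y,s)$, which has the required properties.

\smallskip
\textsc{Step 2.} Let $\wt g(t)$ be the lift at $y$ of the rescaled flow $s^{-1}g(st)$, $t\in[0,1]$. It satisfies
$$|\Rm|\le\a t^{-1},\qquad\Ric\ge-\a s,\qquad\tR(0,1)\le C_1^2s .$$
Fix $\tau\in(0,1)$ so small that the loss of radius in Lemma \ref{l-balls} up to time $\tau$ is at most $\iota$. We claim that if $s=s(n,\a)$ is small enough, then
\begin{equation}\label{e-static}
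\wt g(\tau)\le4\wt g(1)\qquad\text{on }\B(3\iota).
\end{equation}
If not, take counterexamples with $s\to0$. A subsequence of the lifted flows converges smoothly on compact subsets of $\B(20\iota)\times(0,1]$. The limit has $\Ric\ge0$ and $\tR(0,1)=0$. By the strong maximum principle it has $\tR\equiv0$, so it is Ricci-flat and static. This contradicts the failure of \eqref{e-static}.

Fix such an $s$, small enough that also $e^{2\a s}\le4$. Then $\wt g(1)\le4\wt g(0)$, so
$$B_{\wt g(0)}(0,7\iota)\subset\B(14\iota)\Subset\B(20\iota).$$
By \eqref{e-static} and Lemma \ref{l-balls},
$$\B(3\iota)\subset B_{\wt g(\tau)}(0,6\iota)\subset B_{\wt g(0)}(0,7\iota).$$
Bishop's inequality now gives $\Vol_{\wt g(0)}\B(3\iota)\le C$, while $\Vol_{\wt g(1)}\B(\iota)\ge C^{-1}$. By Lemma \ref{l-lift},
$$\Vol_0(W)\le C\,\Vol_s(W),\qquad W=B_s(y,\iota\sqrt s).$$

\textsc{Step 3.} Lemma \ref{l-balls} gives $d_0(x,y)\le C$. The lower Ricci bound gives
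$$B_0(y,e^{-\a}\iota\sqrt s)\subset W\subset B_1(x,C).$$
Since $s$ is fixed and $\tR\le C$ for $t\ge s$, we have $\Vol_s(W)\le C\,\Vol_1(W)$. Applying Bishop--Gromov comparison at times $0$ and $1$,
$$V_0(x,1)\le C\,\Vol_0(W)\le C\,\Vol_1(W)\le CV_1(x,1).\qedhere$$
\end{proof}

\begin{prop}\label{p-lin}
For each $\theta>0$ there are $A$ and $C$, depending on $n,\a,\theta$, with the following property. Assume \eqref{e-hyp}, and let $\psi$ be continuous on $B_0(x,A)\times[0,1]$ with
$$\Box\psi\le\tR\psi,\qquad\psi\le1,\qquad\psi(\cdot,0)\le\e$$
for some $\e\ge0$. Then $\psi(x,1)\le\theta+C\e$.
\end{prop}

\begin{proof}
Let $b\ge1$, to be fixed below. By Lemma \ref{l-balls}, $D(x,b)\subset B_0(x,b')\times[0,1]$ with $b'=b+C$. Take $A$ large compared with $b'$ and $A_0$, and choose a smooth domain $\Omega$ with $B_0(x,b')\Subset\Omega\subset B_0(x,b'+1)$. Let $u\ge0$ solve $\Box u=\tR u$ on $\Omega\times[0,1]$ with zero boundary values. As initial data take a function in $C_c^\infty(\Omega)$ with values in $[0,1]$ which equals $1$ on $B_0(x,b')$.

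Apply Theorem \ref{t-1} to $\psi-\e u$ on $D(x,b)$, with $L=\tR$, $K=1$ and $\k^2=C/t$. This gives
$$\psi(x,1)\le\e u(x,1)+\exp\big(-\tfrac14(b-C)_+^2\big).$$
Fix $b$ so that the last term is at most $\theta$. From now on constants may depend on $\theta$.

It remains to bound $u(x,1)$. We have $\frac d{dt}\int_\Omega u\,d\Vol_t=\int_\Omega\Delta u\,d\Vol_t\le0$. By volume comparison and Proposition \ref{p-vol},
$$\int_\Omega u\,d\Vol_t\le V_0(x,b'+1)\le CV_1(x,1)\le CV_1(x,\iota).$$
Let $\wt u$ be the pullback of $u$ to the lifted flow at $x$. Lemma \ref{l-lift}, with $\mu=\Vol_1$ and $\mu'=u\,\Vol_t$, shows that $\int_{\B(\iota)}\wt u\,d\Vol_{\wt g(t)}\le C$ for every $t$. On $\B(\iota)\times[\frac12,1]$, the function $\wt u$ solves a uniformly parabolic equation whose coefficients have bounded derivatives. The interior $L^1$--$L^\infty$ estimate gives $u(x,1)\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{t-2}}
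Replace $r$ by $\frac12(\delta+r^{-2})^{-1/2}$, close up, and rescale. We may then assume that $M$ is closed, $r=1$, $\delta\le1$ and $T\le\widehat T$, where $\widehat T$ is small. We must show that $\ell(p,t)\le C$. As in \cite{LT}, we consider a weighted maximum of $\ell$. The weight has to be constructed from the scalar curvature bound alone.

\smallskip
\textsc{Step 1: the weight.} Take $\rho$ from Proposition \ref{p-rho} and put $\eta=(1-\rho)_+$. If $\widehat T$ is small, then $\eta\ge\frac34$ on $D(p,\frac18)$. For $s\in[0,T]$, let $w_s$ solve $\Box w_s=0$ for $t>s$, with $w_s(\cdot,s)=\min\{d_s(p,\cdot),1\}$. By Lemma \ref{l-heat}, there is $C_1\ge1$ such that on $D(p,\frac18)$,
$$|\nabla w_s|\le C_1,\qquad|\p_tw_s|\le C_1(t-s)^{-1/2},\qquad|\tR|\le C_1t^{-1}.$$
Define
$$\omega(x,t)=\max_{0\le s\le t}\big(w_s(x,t)+2C_1\sqrt{t-s}\big).$$
This function is continuous, $\omega\ge\min\{d_t(p,\cdot),1\}$, and $\omega(p,t)\le4C_1\sqrt t$. On $D(p,\frac18)$ it is locally $C_1$-Lipschitz in $x$ and locally nondecreasing in $t$.

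For $S>0$ to be chosen, put
$$z=\tfrac1{10}-\omega-S\sqrt t,\qquad U=\{z>0\}\subset D(p,\tfrac1{10}).$$
Suppose that $(x_0,t_0)\in U$, $z_0=z(x_0,t_0)$, $t\le t_0$ and $d_t(x_0,y)<z_0/C_1$. Then
\begin{equation}\label{e-z}
z(y,t)\ge z_0+S(\sqrt{t_0}-\sqrt t)-C_1d_t(x_0,y).
\end{equation}
To see this, move back in time at $x_0$, and then along a minimizing $g(t)$-geodesic to $y$. The function $z$ stays positive along this path, so the path never leaves $D(p,\frac1{10})$.

\smallskip
\textsc{Step 2: the weighted bound.} We claim that $z^2\ell<m$ on $U$, for suitable constants $m\ge4C_1^2$ and $S$. This holds at $t=0$. If it fails later, there is a first point $(x_0,t_0)\in U$ with $z^2\ell=m$. Put
$$z_0=z(x_0,t_0),\qquad\Lambda=\ell(x_0,t_0)=mz_0^{-2}\ge m,\qquad\varrho=\frac{z_0}{2C_1}=\frac1{2C_1}\sqrt{\frac m\Lambda}.$$
By \eqref{e-z} and \eqref{e-alg}, on $B_t(x_0,\varrho)$ for $0<t\le t_0$ we have
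\begin{equation}\label{e-near}
\ell\le4\Lambda,\qquad\Ric\ge-C\Lambda,\qquad|\Rm|\le C(t^{-1}+\Lambda).
\end{equation}
These constants do not depend on $m$ or $S$.

\emph{Case 1: $\Lambda t_0\le1$.} By the lower Ricci bound, $B_0(x_0,\varrho/C)\subset B_t(x_0,\varrho)$ for all $t\le t_0$. Also $\varrho\ge\sqrt{mt_0}/(2C_1)$. So the flow $t_0^{-1}g(t_0t)$ satisfies \eqref{e-hyp} at $x_0$, with $\a$ replaced by $C$ and with $A=\sqrt m/C$. Put
$$\psi=e^{-4c_nt/t_0}\,\frac\ell{4\Lambda}.$$
By \eqref{e-ell} and \eqref{e-near}, we have $\Box\psi\le\tR\psi$, $\psi\le1$ and $\psi(\cdot,0)\le1/m$. Apply Proposition \ref{p-lin} with $\theta=\frac18e^{-4c_n}$. For large $m$ it gives
$$\tfrac14e^{-4c_n}=\psi(x_0,t_0)\le\tfrac18e^{-4c_n}+C/m.$$
We fix $m=m(n,\a)$ so large that this is impossible.

\emph{Case 2: $\Lambda t_0>1$.} Let $\varrho'=(2\Lambda)^{-1/2}\le\varrho$. For $t\in[t_0-\varrho'^2,t_0]\subset[t_0/2,t_0]$, on $B_t(x_0,\varrho')$ we have $|\Rm|\le C\Lambda$ and $|\tR|\le C/t_0$. By Lemma \ref{l-slow},
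$$\p_t^-\ell(x_0,t_0)\le C_2\,t_0^{-1/2}\Lambda^{3/2}.$$
On the other hand, \eqref{e-z} gives
$$\ell(x_0,t)\le m\big(z_0+S(\sqrt{t_0}-\sqrt t)\big)^{-2}\qquad\text{for }t\le t_0,$$
with equality at $t_0$. Hence
$$\p_t^-\ell(x_0,t_0)\ge mSz_0^{-3}t_0^{-1/2}=Sm^{-1/2}\,t_0^{-1/2}\Lambda^{3/2}.$$
The choice $S=2C_2\sqrt m$ gives a contradiction, and the claim is proved.

\smallskip
Finally, if $\widehat T$ is small, then $z(p,t)\ge\frac1{10}-(4C_1+S)\sqrt t\ge\frac1{20}$ for $t\le T$. Therefore $\ell(p,t)\le400m$. \qed

\end{document}
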